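\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mr}{mr}

\title{Colin de Verdi\`ere parameters and minimum rank of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic value of the Colin de Verdi\`ere type parameters $\nu$ and $\xi$
of a random graph. If $np\to\infty$, both equal $(1+o(1))\,n\sqrt p$ for $G(n,p)$, which is the
largest value allowed by a dimension count. The same holds for all dense quasirandom graphs.
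It follows that the Nordhaus--Gaddum multipliers of $\nu$ and $\xi$, known to lie between
$4/3$ and $\sqrt2$, equal $\sqrt2$. It also follows that the minimum rank of almost every graph
is not asymptotic to $n/2$: we place it between $n/6$ and $(1-1/\sqrt2+o(1))\,n$.
The required matrices are deformations of block diagonal ones.
\end{abstract}

\maketitle


\section{Introduction}\label{intro}
Let $\Sym_n$ be the space of real symmetric $n\times n$ matrices, and let $R_{n,k}$ be the
submanifold of matrices of nullity $k$. A graph $G$ on $n$ vertices determines the coordinate
subspace $L_G\subseteq\Sym_n$ of matrices whose off-diagonal entries vanish at the non-edges
of $G$. A matrix in $L_G$ {\em has pattern $G$\/} if its entries at the edges of $G$ are all nonzero.

We ask how large the nullity of a matrix with pattern $G$ can be when $G$ is a typical graph.
There are three standard versions of this question.
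\begin{itemize}
\item The {\em minimum rank\/} $\mr(G)$ is the least rank of a matrix with pattern $G$.
\item The parameter $\xi(G)$ of Barioli, Fallat and Hogben \cite{BFH} is the largest $k$ such that
$L_G$ meets $R_{n,k}$ transversally at some matrix with pattern $G$.
\item The parameter $\nu(G)$ of Colin de Verdi\`ere \cite{CdV} is defined like $\xi(G)$, with the
matrix also required to be positive semidefinite.
\end{itemize}
Thus $\nu(G)\le\xi(G)\le n-\mr(G)$. The transversality condition is called the Strong Arnold
Property, and it makes $\nu$ and $\xi$ monotone under taking minors.

Hall, Hogben, Martin and Shader \cite{HHMS} studied these parameters for the random graph
$G(n,p)$. For constant $p$, they bound the expected values of $\nu$ and $\xi$ between
$(p-o(1))\,n$ and $(\sqrt p+o(1))\,n$. The lower bound is the vertex connectivity, and the upper
bound is a dimension count. For $p=1/2$ they bound the expected minimum rank between
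$0.1469\,n$ and $(1/2+o(1))\,n$. Complete minors give another lower bound for $\nu$, which is
better for small $p$ but falls short of $n\sqrt p$ by a factor of order $\sqrt{\log(np)}$
(\cite{BCE}, \cite{FKO}). These are the best earlier bounds of which we are aware.

We close the gap for $\nu$ and $\xi$. If $np\to\infty$, then with probability tending to $1$
\[
\nu(G(n,p))=(1+o(1))\,n\sqrt p\quad,\qquad \xi(G(n,p))=(1+o(1))\,n\sqrt p
\]
(Theorem~\ref{thm:random}). For constant $p$ these formulas hold for every quasirandom sequence
of graphs (Theorem~\ref{thm:quasi}), such as the Paley graphs.

This also settles an extremal problem. Barrett, Fallat, Hall and Hogben \cite{BFHH} considered
the Nordhaus--Gaddum multiplier
\[
b_\nu=\limsup_{n\to\infty}\ \max_{|V(G)|=n}\frac{\nu(G)+\nu(\overline G)}n
\]
and its analogue $b_\xi$, and proved that $4/3\le b_\nu\le b_\xi\le\sqrt2$. We obtain
\[
b_\nu=b_\xi=\sqrt2\quad.
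\]
We also solve the corresponding upper bound problem for decompositions of $K_n$ into any fixed
number of graphs, which was studied in \cite{HLY}. See Corollary~\ref{cor:NG}.

For the minimum rank we improve both bounds of \cite{HHMS}: almost every graph on $n$ vertices
satisfies
\[
\frac n6<\mr(G)\le\Big(1-\frac1{\sqrt2}+o(1)\Big)\,n<0.293\,n
\]
(Theorem~\ref{thm:mr}). We do not determine the constant in this case. Without transversality,
the dimension count gives no bound on the nullity.

The difficulty in the main theorem is that a dimension count only predicts complex solutions.
These need not be real or semidefinite, and they may have unwanted zeros. We therefore start
from a very degenerate real solution. We cover almost all vertices of $G$ by disjoint cliques of a
large fixed size, and put a semidefinite matrix on each clique. The resulting block diagonal matrix
lies in $L_G$ and has large nullity, but it has the wrong pattern. At this matrix, transversality
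splits into separate conditions, one for each pair of blocks. Each condition says that certain
tensors of rank one span a tensor product. In \S\ref{two} we find the threshold for this condition
for a random pair of blocks. In \S\ref{many} we deform the block diagonal matrix, in a way that
tolerates a small proportion of bad pairs. Sparse graphs are reduced to dense ones in
\S\ref{sparse}, and the minimum rank is treated in \S\ref{minrank}.

Perturbing a degenerate matrix by means of transversality is the mechanism behind minor
monotonicity in \cite{CdV}, and Theorem~\ref{thm:blocks} may be viewed as a vector-valued form of
contraction. The idea of obtaining real solutions by linearizing at a degenerate real point also
appears in Wang's work on pole placement \cite{Wang}. The spanning condition is dual to
independence in the bipartite rigidity matroid of Kalai, Nevo and Novik \cite{KNN};
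see \cite{BDGGZ}.


\section{Preliminaries}\label{prelims}

\subsection{}
Graphs are finite and simple. An event holds {\em with high probability\/} if its probability
tends to $1$. Logarithms are natural.

The manifold $R_{n,k}$ has codimension $\binom{k+1}2$ in $\Sym_n$, and its normal space at $M$ is
$\{X\in \Sym_n : MX=0\}$. Hence $L_G$ is transversal to $R_{n,k}$ at $M$ if and only if no nonzero
symmetric $X$ with $MX=0$ vanishes on the diagonal and on the edges of $G$. This is the usual
formulation of the Strong Arnold Property. We need only the simplest form of the dimension count;
a finer one is in \cite{HHMS}.

\begin{lemma}\label{lem:upper}
If $G$ has $n$ vertices and $m$ edges, then $\nu(G)\le\xi(G)\le\sqrt{2(m+n)}$.
\end{lemma}

\begin{proof}
If $L_G$ meets $R_{n,k}$ transversally at some point, then $\binom{k+1}2\le\dim L_G=m+n$.
\end{proof}

\subsection{}
We use two known properties of $\nu$.

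\begin{lemma}\label{lem:known}
\begin{enumerate}
\item\label{minor} If $G'$ is a minor of $G$ (for example, a subgraph), then $\nu(G')\le\nu(G)$.
\item\label{conn} $\nu(G)$ is at least the vertex connectivity of $G$.
\end{enumerate}
\end{lemma}

Part \eqref{minor} is due to Colin de Verdi\`ere \cite{CdV}. Part \eqref{conn} combines the theorem
of Lov\'asz, Saks and Schrijver on orthogonal representations \cite{LSS} with van der Holst's
observation that their matrices have the Strong Arnold Property \cite{vdH}. We apply it only to
nearly complete graphs.

\begin{corol}\label{cor:dense}
Suppose that $\Gamma$ has $k$ vertices, each of which is non-adjacent to at most $\Delta$ others.
Then $\nu(\Gamma)\ge k-2\Delta-1$.
\end{corol}

\begin{proof}
A complete graph has connectivity $k-1$. Otherwise, removing a separating set leaves two nonempty
sets with no edge between them. Each has at most $\Delta$ elements, so the connectivity is at
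least $k-2\Delta$.
\end{proof}

\subsection{}\label{ss:quasi}
Let $0<p<1$. A sequence of graphs, whose number of vertices $n$ tends to infinity, is
{\em $p$-quasirandom\/} if the following holds for every fixed $s$: the graph induced on a uniformly
random ordered $s$-tuple of distinct vertices converges in law to $G(s,p)$. By the theorem of Chung,
Graham and Wilson \cite{CGW}, it suffices that the density of edges tend to $p$ and the density of
$4$-cycles tend to $p^4$. If $p_n\to p$, these two densities for $G(n,p_n)$ converge in probability
to $p$ and $p^4$, by Chebyshev's inequality.


\section{A single pair of blocks}\label{two}

\subsection{}
We regard a bipartite graph as a subset $B\subseteq I\times J$, and call the elements of $I$ and
$J$ its rows and columns.

\begin{defin}\label{def:span}
The graph $B$ is {\em $(a,b)$-spanning\/} if there are vectors $u_i\in\R^a$ for $i\in I$ and
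$v_j\in\R^b$ for $j\in J$ such that the tensors
\[
u_i\otimes v_j\quad,\qquad (i,j)\in B\quad,
\]
span $\R^a\otimes\R^b$, and still do so after any one edge is removed from $B$.
\end{defin}

The condition on the vectors is Zariski open. So if one choice of vectors works, then a general
choice works. The property is preserved when edges, rows or columns are added. It is also preserved
when $a$ or $b$ is decreased, as one sees by applying linear surjections to the vectors.

\begin{lemma}\label{lem:add}
\begin{enumerate}
\item\label{addcol} Let $J_1,\dots,J_h\subseteq J$ be disjoint. If $B\cap(I\times J_c)$ is
$(a,b_c)$-spanning for every $c$, then $B$ is $(a,\sum_c b_c)$-spanning.
\item\label{addrow} Let $I_1,\dots,I_h\subseteq I$ be disjoint. If $B\cap(I_c\times J)$ is
$(a_c,b)$-spanning for every $c$, then $B$ is $(\sum_c a_c,b)$-spanning.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it is enough to prove \eqref{addcol}. Choose general vectors $u_i\in\R^a$ for $i\in I$,
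and general vectors $v_j\in\R^{b_c}$ for $j\in J_c$. These work for all $c$ at once. View the $v_j$
as elements of $\bigoplus_c\R^{b_c}$, and set $v_j=0$ for the remaining columns. Then the edges in
$I\times J_c$ span the summand $\R^a\otimes\R^{b_c}$, even after one edge is removed.
\end{proof}

\begin{corol}\label{cor:stars}
If $B$ has $b$ columns of degree at least $a+1$, then $B$ is $(a,b)$-spanning.
\end{corol}

\begin{proof}
Any $a$ out of $a+1$ general vectors span $\R^a$, so a single such column is $(a,1)$-spanning.
Now apply Lemma~\ref{lem:add}~\eqref{addcol}.
\end{proof}

\subsection{}
Let $B(q,p)$ be the random bipartite graph with $q$ rows and $q$ columns in which each edge is
present independently with probability $p$. Corollary~\ref{cor:stars} shows that it is typically
$(d,d)$-spanning for $d$ up to about $pq$. Two more applications of Lemma~\ref{lem:add}, in
opposite directions, improve $p$ to $\sqrt p$.

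\begin{prop}\label{prop:pair}
Fix $0<p<1$ and $0<\theta<\sqrt p$, and let $d=\lfloor\theta q\rfloor$. Then $B(q,p)$ is
$(d,d)$-spanning with high probability as $q\to\infty$.
\end{prop}

\begin{proof}
Choose $\theta'$ with $\max(\theta,p)<\theta'<\sqrt p$. For a positive integer $\ell$, set
\[
b=\lceil\theta'\ell\rceil\le\ell\quad,\qquad \beta=\frac1b\,\E\min(X,b)\quad,
\]
where $X$ is binomial with parameters $\ell$ and $p$. Since $p<\theta'$, the law of large numbers
gives $\beta\to p/\theta'>\sqrt p$ as $\ell\to\infty$. Fix $\ell$ so that $\beta>\theta$, and put
$T=\binom\ell b$.

Let $C$ be a set of $\ell$ columns, and let $N_i\subseteq C$ be the set of neighbors of row $i$
in $C$. Independently for each row, choose a $b$-element set $A_i\subseteq C$ as follows.
If $|N_i|\le b$, choose it uniformly among those containing $N_i$. Otherwise, choose it uniformly
among those contained in $N_i$. In both cases $|A_i\cap N_i|=\min(|N_i|,b)$.

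The pairs $(N_i,A_i)$ are independent, and their law is invariant under permutations of $C$.
Therefore $\Pr(A_i=A,\ j\in N_i)$ is the same for all $bT$ pairs $(A,j)$ with $j\in A\subseteq C$
and $|A|=b$. These probabilities add up to $\E|A_i\cap N_i|=b\beta$, so
\[
\Pr(A_i=A,\ j\in N_i)=\beta/T\quad.
\]
Let $I_A=\{i:A_i=A\}$ and $a=\lceil d/T\rceil$. For $j\in A$, the number of neighbors of $j$ in
$I_A$ is binomial with mean $\beta q/T$, whereas $a+1=\theta q/T+O(1)$. By the Chernoff bound,
all $bT$ of these numbers are at least $a+1$, except with probability $e^{-\Omega(q)}$.

When this happens, the graph induced on $I_A\times C$ is $(a,b)$-spanning for every $A$, by
Corollary~\ref{cor:stars}. The $T$ sets $I_A$ are disjoint. By Lemma~\ref{lem:add}~\eqref{addrow},
the graph between all the rows and $C$ is then $(Ta,b)$-spanning, and hence $(d,b)$-spanning.

Now take $\lfloor q/\ell\rfloor$ disjoint sets $C$. With probability $1-qe^{-\Omega(q)}$ the
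conclusion holds for all of them. Lemma~\ref{lem:add}~\eqref{addcol} then shows that $B(q,p)$ is
$(d,b\lfloor q/\ell\rfloor)$-spanning. Finally, $b/\ell>\theta$, so
$b\lfloor q/\ell\rfloor\ge d$ for large $q$.
\end{proof}

\begin{remark}
The constant $\sqrt p$ is optimal, since a $(d,d)$-spanning graph has at least $d^2$ edges.
\end{remark}


\section{Assembling the blocks}\label{many}

\subsection{}
For a graph $H$, let $H^{(d)}$ be obtained by replacing each vertex with a clique of size $d$ and
each edge with a complete bipartite graph. The next result bounds $\nu(G)$ as though $H^{(d)}$ were
a minor of $G$, although in general it is not one.

\begin{theorem}\label{thm:blocks}
Let $1\le d<q$, let $Q_1,\dots,Q_h$ be disjoint cliques of size $q$ in $G$, and let $H$ be a graph on
$\{1,\dots,h\}$. Assume that for every edge $ab$ of $H$, the bipartite graph that $G$ induces between
$Q_a$ and $Q_b$ is $(d,d)$-spanning. Then
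\[
\nu(G)\ge\nu(H^{(d)})\quad.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:known}~\eqref{minor} we may pass to a subgraph. So we assume that the cliques cover
all $n=hq$ vertices of $G$, and that no edge joins $Q_a$ to $Q_b$, for $a\ne b$, unless $ab$ is an
edge of $H$. We call the edges between different cliques {\em cross edges.}

{\em The block diagonal matrix.} For each $a$, choose a general $d$-dimensional subspace
$K_a\subseteq\R^{Q_a}$. Let $W_a$ be a $q\times d$ matrix whose columns are an orthonormal basis
of $K_a$, and let $w_i\in\R^d$, for $i\in Q_a$, be its rows. We may assume the following.
\begin{itemize}
\item[(i)] For every edge $ab$ of $H$, the vectors $w_i$ satisfy the condition of
Definition~\ref{def:span} for the bipartite graph between $Q_a$ and $Q_b$.
\item[(ii)] No off-diagonal entry of the orthogonal projection $W_aW_a^t$ vanishes.
\end{itemize}
Indeed, (i) does not depend on the bases of the $K_a$, and holds for general vectors. In (ii), the
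$(i,j)$ entry is a rational function of $K_a$. It is not identically zero, because we can choose
$K_a$ to contain $e_i+e_j$ and to be orthogonal to $e_i-e_j$.

Let $W$ be the $n\times hd$ block diagonal matrix with blocks $W_a$, and complete it to an
orthogonal matrix $(W\,|\,U)$. Set
\[
M_0=I-WW^t=UU^t\quad.
\]
This matrix lies in $L_G$. It vanishes at the cross edges and, by (ii), at no other edge.

{\em The linearized problem.} Consider the linear map
\[
\varphi:L_G\longrightarrow\Sym_{hd}\quad,\qquad \varphi(Y)=W^tYW\quad.
\]
The $(a,b)$ block of $\varphi(Y)$ is $\sum_{i\in Q_a,\,j\in Q_b}Y_{ij}\,w_i\otimes w_j$, which
depends only on the $(a,b)$ block of $Y$. For $a=b$ it can be any symmetric matrix, since $Q_a$ is a
clique and $W_a$ has rank $d$. If $ab$ is an edge of $H$, it can be any matrix, by (i). In all other
cases it is zero. Therefore
\begin{equation}\label{eq:image}
\varphi(L_G)=L_{H^{(d)}}\quad.
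\end{equation}
By (i), the tensor of any cross edge is a linear combination of the tensors of the other edges
between the same two cliques. So for each cross edge, some element of $\ker\varphi$ is nonzero at
that edge.

Let $k=\nu(H^{(d)})$. Choose a positive semidefinite matrix $N$ at which $L_{H^{(d)}}$ meets
$R_{hd,k}$ transversally. A general element $Y_0$ of the affine space $\varphi^{-1}(N)$ is nonzero
at every cross edge. Near $N$, write $R_{hd,k}$ as the zero set of a submersion $g$ with values in
$\R^{k(k+1)/2}$. By \eqref{eq:image} and transversality, $g\circ\varphi$ is a submersion at $Y_0$.

{\em The deformation.} For $M\in\Sym_n$ close to $M_0$, the matrix $U^tMU$ is close to the identity,
and hence positive definite. Consider the Schur complement
\[
S(M)=W^tMW-W^tMU\,(U^tMU)^{-1}\,U^tMW\quad.
\]
It has the same nullity as $M$, and it is positive semidefinite if and only if $M$ is.
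For $Y\in L_G$ close to $Y_0$ and $\tau$ close to $0$, we have $S(M_0+\tau Y)=\tau F(\tau,Y)$, where
\[
F(\tau,Y)=\varphi(Y)-\tau\,W^tYU\,(I+\tau\,U^tYU)^{-1}\,U^tYW\quad.
\]
The map $F$ is smooth near $(0,Y_0)$, and $F(0,\cdot)=\varphi$. By the implicit function theorem,
for small $\tau$ there are matrices $Y_\tau\in L_G$, tending to $Y_0$ as $\tau\to0$, such that
$g(F(\tau,Y_\tau))=0$. By continuity, $g\circ F(\tau,\cdot)$ is a submersion at $Y_\tau$.

Fix a sufficiently small $\tau>0$, and let $M_\tau=M_0+\tau Y_\tau\in L_G$. We check the three
required properties.
\begin{itemize}
\item The entries of $M_\tau$ at cross edges are those of $\tau Y_\tau$, and its entries at the
other edges are close to those of $M_0$. So $M_\tau$ has pattern $G$.
\item The matrix $F(\tau,Y_\tau)$ is close to $N$ and has the same rank, so it is positive
semidefinite of nullity $k$. The same then holds for $M_\tau$.
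\item Near $M_\tau$, the manifold $R_{n,k}$ is the zero set of $M\mapsto g(\tau^{-1}S(M))$.
In the coordinate $Y=\tau^{-1}(M-M_0)$, the restriction of this map to $L_G$ is
$g\circ F(\tau,\cdot)$, which is a submersion at $Y_\tau$. So $L_G$ is transversal to $R_{n,k}$
at $M_\tau$.
\end{itemize}
Hence $\nu(G)\ge k$.
\end{proof}

\subsection{}
To apply Theorem~\ref{thm:blocks}, we need cliques that cover most of the graph and whose choice does
not bias the edges between them. We will choose them inside random groups of bounded size, using the
following standard fact.

\begin{lemma}\label{lem:pack}
Fix $0<p<1$, $q\ge2$ and $\eps>0$. If $s$ is large, the expected number of vertices of $G(s,p)$ left
uncovered by a largest family of disjoint $q$-cliques is at most $\eps s$.
\end{lemma}

\begin{proof}
Consider a set of $x=\lceil\eps s/2\rceil$ vertices. Each of its $q$-subsets shares two or more
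vertices with at most $\binom q2\binom{x-2}{q-2}$ of its $q$-subsets. So we can greedily choose
$\Omega(s^2)$ of them, any two of which share at most one vertex. These are cliques independently,
each with probability $p^{q(q-1)/2}$. Hence the set contains no $q$-clique with probability
$e^{-\Omega(s^2)}$. There are at most $2^s$ such sets, so with high probability fewer than $x$
vertices are left uncovered.
\end{proof}

\begin{theorem}\label{thm:quasi}
Let $0<p<1$. Along any $p$-quasirandom sequence of graphs $G$ with $n$ vertices,
\[
\nu(G)=(\sqrt p+o(1))\,n\qquad\text{and}\qquad\xi(G)=(\sqrt p+o(1))\,n\quad.
\]
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:upper}, so we only need to bound $\nu$ from below.

Fix $0<\theta<\sqrt p$ and a small $\eps>0$. By Proposition~\ref{prop:pair}, we can fix $q$ and
$d=\lfloor\theta q\rfloor\ge1$ so that $d/q\ge\theta-\eps$ and $B(q,p)$ fails to be $(d,d)$-spanning
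with probability at most $\eps^2$. Then fix $s$ as in Lemma~\ref{lem:pack}. Also fix a rule that
assigns to each graph on $\{1,\dots,s\}$ a largest family of disjoint $q$-cliques.

Order the vertices of $G$ at random, and cut them into $\lfloor n/s\rfloor$ consecutive groups of
size $s$, with fewer than $s$ vertices left over. Apply the rule within each group. Call a pair of
selected cliques {\em bad\/} if the bipartite graph between them is not $(d,d)$-spanning. Let $X$ be
the number of uncovered vertices, let $Z$ be the number of bad pairs, and put $h_0=n/q$.

By quasirandomness, the graph induced on two given groups converges in law to $G(2s,p)$. The
selected cliques depend only on the edges inside the groups. In $G(2s,p)$ these are independent of
the edges between the groups. So in the limit, a clique from one group and a clique from the other
are joined by a copy of $B(q,p)$. Only $O(n)$ pairs of cliques lie in a common group. It follows that
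\[
\E X\le(\eps+o(1))\,n\quad,\qquad \E Z\le\Big(\frac{\eps^2}2+o(1)\Big)h_0^2\quad.
\]
By Markov's inequality, for large $n$ some ordering gives both $X\le3\eps n$ and
$Z\le2\eps^2h_0^2$.

For this ordering, discard every clique that belongs to more than $\eps h_0$ bad pairs. At most
$4\eps h_0$ cliques are discarded, so $h\ge(1-7\eps)h_0$ remain. Let $H$ be the graph on the
remaining cliques whose edges are the pairs that are not bad. Then $H^{(d)}$ has $hd$ vertices, each
non-adjacent to at most $\eps h_0d$ others. Theorem~\ref{thm:blocks} and Corollary~\ref{cor:dense}
give
\[
\nu(G)\ge hd-2\eps h_0d-1\ge(1-9\eps)(\theta-\eps)\,n-1\quad.
\]
Now let $\eps\to0$ and $\theta\to\sqrt p$.
\end{proof}

\begin{example}
The Paley graphs are $\frac12$-quasirandom \cite{CGW}. So the Paley graph on $n$ vertices is the
pattern of a positive semidefinite matrix of rank $(1-1/\sqrt2+o(1))\,n$.
\end{example}

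\begin{example}
Density alone is not enough. The graph $K_{n/2,n/2}$ also has density tending to $\frac12$. But a
positive semidefinite matrix with this pattern has positive diagonal entries, so it contains an
invertible diagonal submatrix of size $n/2$. Thus $\nu(K_{n/2,n/2})\le n/2$.
\end{example}

\subsection{}
We can now solve the Nordhaus--Gaddum problem stated in the introduction.

\begin{corol}\label{cor:NG}
Fix $r\ge2$. As $(G_1,\dots,G_r)$ ranges over the partitions of the edges of $K_n$ into $r$ spanning
subgraphs,
\[
\max\sum_{i=1}^r\nu(G_i)=(\sqrt r+o(1))\,n\quad,\qquad
\max\prod_{i=1}^r\nu(G_i)=(r^{-r/2}+o(1))\,n^r\quad.
\]
The same formulas hold for $\xi$. In particular, $b_\nu=b_\xi=\sqrt2$.
\end{corol}

\begin{proof}
Lemma~\ref{lem:upper} and the Cauchy--Schwarz inequality give
$\sum_i\xi(G_i)\le\sqrt{r(n^2+2rn)}$. The inequality of arithmetic and geometric means then bounds
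the product. For the lower bounds, assign each edge independently to a uniformly random $G_i$.
Each $G_i$ is distributed as $G(n,1/r)$. By \S\ref{ss:quasi} we can choose the outcomes so that all
$r$ sequences are $\frac1r$-quasirandom, and then Theorem~\ref{thm:quasi} applies.
\end{proof}


\section{Lowering the density}\label{sparse}

\subsection{}
A sparse random graph may have very few triangles, so Theorem~\ref{thm:blocks} does not apply
directly. However, it can be contracted to a random graph of small constant density while keeping
almost all of its edges. This is enough, because the value of $\nu$ in Theorem~\ref{thm:quasi}
depends asymptotically only on the number of edges.

\begin{theorem}\label{thm:random}
Let $p=p(n)\in(0,1]$ satisfy $np\to\infty$. Then
\[
\frac{\nu(G(n,p))}{n\sqrt p}\longrightarrow1\qquad\text{and}\qquad
\frac{\xi(G(n,p))}{n\sqrt p}\longrightarrow1
\]
in probability.
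\end{theorem}

\begin{proof}
With high probability the number of edges is $m=(1+o(1))\,pn^2/2$, and $n=o(m)$. So the upper bound
follows from Lemma~\ref{lem:upper}.

For the lower bound, we may pass to subsequences and assume that $p$ converges to some
$p_0\in[0,1]$. If $0<p_0<1$, the claim follows from Theorem~\ref{thm:quasi} and \S\ref{ss:quasi}.
If $p_0=1$, it follows by passing to a random subgraph of constant density close to $1$ and using
Lemma~\ref{lem:known}~\eqref{minor}.

Assume that $p\to0$, and fix $0<\eps<1$. We can couple $G=G(n,p)$ so that it contains the union of
two independent random graphs $G_1=G(n,\eps p)$ and $G_2=G(n,(1-\eps)p)$. A random graph whose
expected degree tends to infinity contains, with high probability, a path through $(1-o(1))\,n$
vertices \cite{AKS}. This applies to $G_1$. Put
\[
\ell=\big\lfloor\sqrt{\eps/p}\big\rfloor\quad,\qquad n'=\big\lfloor(1-\eps)\,n/\ell\big\rfloor\quad.
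\]
Both numbers tend to infinity. Choose $n'$ disjoint segments of the path, each with $\ell$ vertices,
and contract each of them.

Conditionally on $G_1$, the pairs of segments are joined by an edge of $G_2$ independently, each with
probability
\[
p'=1-\big(1-(1-\eps)p\big)^{\ell^2}\longrightarrow1-e^{-\eps(1-\eps)}\quad.
\]
Thus $G$ has, with high probability, a minor distributed as $G(n',p')$. By
Lemma~\ref{lem:known}~\eqref{minor} and the dense case, with high probability
\[
\nu(G)\ge(1-o(1))\,n'\sqrt{p'}
=(1-o(1))\,(1-\eps)\sqrt{\frac{1-e^{-\eps(1-\eps)}}\eps}\;n\sqrt p\quad.
\]
The factor depending on $\eps$ tends to $1$ as $\eps\to0$.
\end{proof}


\section{Dropping transversality}\label{minrank}

\subsection{}
Since $\mr(G)\le n-\nu(G)$, Theorem~\ref{thm:random} gives
\begin{equation}\label{eq:mrupper}
\mr(G(n,p))\le(1-\sqrt p+o(1))\,n
\end{equation}
with high probability, for constant $p$. A lower bound must also exclude non-transversal
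intersections. As in \cite{HHMS}, we count patterns by the linear independence argument of
R\'onyai, Babai and Ganapathy \cite{RBG}. We gain by working in the coordinate ring of the rank locus
rather than with a parametrization of it.

Let $A$ be the homogeneous coordinate ring of the variety of complex symmetric $n\times n$ matrices
of rank at most $r$, where $1\le r<n$. It has Krull dimension $D=rn-\binom r2$ and is
Cohen--Macaulay \cite{Kutz}. With $k=n-r$, its degree is given by the classical formula
\begin{equation}\label{eq:degree}
\delta_{n,r}=\prod_{i=0}^{k-1}\frac{\binom{n+i}{k-i}}{\binom{2i+1}i}\quad;
\end{equation}
see \cite{HT}.

\begin{lemma}\label{lem:count}
The number of graphs on $\{1,\dots,n\}$ with $m$ edges and minimum rank at most $r$ is at most
$\delta_{n,r}\binom{m+D-1}{D-1}$.
\end{lemma}

\begin{proof}
For each such graph $G$, choose a matrix $M_G$ of rank at most $r$ with pattern $G$, and let
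$x_G=\prod_{ij\in E(G)}x_{ij}\in A_m$. Then $x_G(M_{G'})\ne0$ if and only if
$E(G)\subseteq E(G')$. Since both graphs have $m$ edges, this means $G=G'$. So the elements $x_G$ are
linearly independent in $A_m$.

As $A$ is Cohen--Macaulay, it is a free module of rank $\delta_{n,r}$ over the polynomial ring
generated by $D$ general linear forms. It has a homogeneous basis in nonnegative degrees. Hence
$\dim A_m\le\delta_{n,r}\binom{m+D-1}{D-1}$.
\end{proof}

\subsection{}
We evaluate this bound for $p=1/2$.

\begin{theorem}\label{thm:mr}
With high probability,
\[
\frac n6<\mr(G(n,\tfrac12))\le\Big(1-\frac1{\sqrt2}+o(1)\Big)\,n\quad,
\]
and the upper bound is achieved by a positive semidefinite matrix.
\end{theorem}

\begin{proof}
The upper bound is \eqref{eq:mrupper}, and the matrix is semidefinite by the definition of $\nu$.

For the lower bound, let $r=\lfloor\rho n\rfloor$ and $c=1-\rho$. Stirling's formula applied to
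\eqref{eq:degree} shows that $n^{-2}\log\delta_{n,r}$ tends to
\begin{multline*}
\int_0^c\big((1+x)\log(1+x)-(c-x)\log(c-x)-(\rho+2x)\log(\rho+2x)-2x\log2\big)\,dx\\
=\frac14\big((1+c)^2\log(1+c)+\rho^2\log\rho-2c^2\log c-4c^2\log2\big)\quad.
\end{multline*}
For $\rho=1/6$ this is less than $0.0789$.

For this value of $\rho$ we have $D=(\frac{11}{72}+o(1))\,n^2$. With high probability, the number of
edges satisfies $|m-n^2/4|\le n^{3/2}$. Uniformly in this range,
\[
\frac1{n^2}\log\binom{m+D-1}{D-1}\longrightarrow\frac{29\log29-18\log18-11\log11}{72}<0.2674\quad.
\]
By Lemma~\ref{lem:count}, for large $n$ at most $e^{0.3463\,n^2}$ graphs with $m$ in this range have
minimum rank at most $n/6$. Since $\frac12\log2>0.3465$, this is a vanishing proportion of all
$2^{n(n-1)/2}$ graphs.
\end{proof}

\begin{remark}
We do not know whether \eqref{eq:mrupper} is sharp. By Lemma~\ref{lem:upper}, matrices that improve
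its constant would have to fail the Strong Arnold Property.
\end{remark}


\end{document}
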